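\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Exact rates in the diffusive limit of Langevin dynamics\\ with nonequilibrium forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
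\maketitle

\begin{abstract}
Joubaud, Pavliotis and Stoltz proved that a Langevin particle driven by a smooth space-time periodic force, started in its steady state, converges to a Brownian motion under the diffusive scaling. We determine the exact rate of this convergence, in every dimension. In the Wasserstein distances on path space it is $\eps|\log\eps|$ if the force depends on the position, and $\eps|\log\eps|^{1/2}$ if it does not. The upper bound needs no smoothness, stationarity or periodicity in time: for every bounded measurable force which is periodic in space, the position stays within $\mathrm{O}(\log t)$ of a Gaussian process with independent increments. The proof uses a regeneration scheme which preserves the first two moments of the displacement. The lower bound comes from a rigidity property: the large deviations of the displacement are Gaussian only when the force is uniform in space.
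\end{abstract}

\tableofcontents

\section{Introduction}

A particle subject to friction, thermal noise and a periodic force looks, on large scales, like a Brownian motion with drift. This was shown in~\cite{Rod} for periodic potentials, in~\cite{HP} for non-gradient forces, and in~\cite{JPS} for forces which are also periodic in time. The aim of this paper is to find how accurate this description of the trajectories is.

The available rates for Langevin dynamics do not settle the question. For smooth time-independent forces, Hairer and Pavliotis~\cite{HP} obtained the rate $\eps^\alpha$, $\alpha<1/2$, for scalar projections of the path. They asked whether convergence holds in the Wasserstein distance itself in dimension larger than one. Recent estimates for equilibrium dynamics concern the fundamental solution~\cite{Gaddy} or the law of a time average at one time~\cite{YWZ}.

For sums of independent variables with exponential moments, the best coupling with a Gaussian walk has an error of order $\log t$. This is the theorem of Koml\'os, Major and Tusn\'ady~\cite{KMT}, whose multidimensional form is due to Zaitsev~\cite{Zai}. It was extended to homogeneous geometrically ergodic Markov chains by Merlev\`ede and Rio~\cite{MR}, and to vector-valued regenerative processes by Bashtova and Shashkin~\cite{BS}. Both extensions rely on identically distributed cycles. For nonstationary dependent sequences, the results we know of have polynomial errors $t^{1/r}$; see~\cite{KW,BKW}.

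\bigskip

Let $\cL$ be a lattice of $\RR^d$ and $\M=\RR^d/\cL$. The position $Q_t\in\RR^d$ and the momentum $p_t\in\RR^d$ evolve according to
\begin{equation}\label{eq:L}
\left\{\begin{aligned}
dQ_t&=M^{-1}p_t\,dt,\\
dp_t&=b(t,Q_t)\,dt-\gamma M^{-1}p_t\,dt+\sigma\,dW_t,\qquad \sigma=\sqrt{2\gamma/\beta},
\end{aligned}\right.
\end{equation}
where $\gamma,\beta>0$, the matrix $M$ is symmetric positive definite, and $W$ is a standard Brownian motion. The first assumption below is always in force. The second is used only where stated.

\begin{assumption}\label{as:1}
The force $b:[0,\infty)\times\RR^d\to\RR^d$ is bounded, measurable and $\cL$-periodic in space.
\end{assumption}

\begin{assumption}\label{as:2}
The force is periodic in time. The unit of time is chosen so that the period is~$1$.
\end{assumption}

By Girsanov's theorem, \eqref{eq:L} has a weak solution, which is unique in law and Markov. The main theorem of~\cite{JPS} concerns smooth space-time periodic forces $b=-\nabla V+\eta F$ and stationary initial data. It states that, for a vector $\cV$ and a positive definite matrix $\sD$,
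\begin{equation}\label{eq:resc}
Q^\eps_t=\eps\left(Q_{t/\eps^2}-Q_0-\frac{t}{\eps^2}\cV\right)
\end{equation}
converges weakly to $\sqrt2\,\sD^{1/2}B_t$, where $B$ is a standard Brownian motion. No rate is given there.

\subsection*{Main results and organization of the paper}

\begin{enumerate}[(1)]
\item Under Assumption~\ref{as:1} alone, and for every initial condition, $Q$ can be coupled with a Gaussian process with independent increments up to an error $\mathrm{O}(\log t)$ (Theorem~\ref{thm:KMT}). For time-periodic forces, this bound could also be deduced from~\cite{BS} and Proposition~\ref{prop:erg} below. For general time dependence the cycles are not identically distributed, and a different argument is required.

\item For smooth space-time periodic forces, the Wasserstein distance on path space between $Q^\eps$ and its limit is of exact order $\eps|\log\eps|$, unless $b$ is independent of the position. In that case it is of exact order $\eps|\log\eps|^{1/2}$ (Theorem~\ref{thm:sharp}). This gives the rate for every force considered in~\cite{JPS}, and answers the above question of~\cite{HP} with the optimal rate.
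\end{enumerate}

Section~\ref{sec:erg} contains the ergodic estimates. The Gaussian approximation is presented in Section~\ref{sec:KMT} and its optimality in Section~\ref{sec:sharp}. All proofs are collected in Section~\ref{sec:proofs}.

\section{Ergodicity and asymptotic moments}\label{sec:erg}

We identify $\M$ with a bounded fundamental cell and write
\[
Q_t=S_t+q_t,\qquad S_t\in\cL,\quad q_t\in\M,\qquad x_t=(q_t,p_t).
\]
We write $\PP_{s,x}$ for the law of the process started from $x=(q,p)$ at time $s$. The notation $\PP_{s,\nu}$ is used when $x_s$ has law $\nu$, the uniform probability on $\M\times\{|p|\leq1\}$. The constants $c,C>0$ and $\rho\in(0,1)$ may change from line to line. They never depend on the initial time or the initial state.

Integrating~\eqref{eq:L} gives
\begin{equation}\label{eq:Y}
Y_t:=\gamma(Q_t-Q_0)+p_t-p_0=\int_0^tb(s,Q_s)\,ds+\sigma W_t,
\end{equation}
and, by variation of constants,
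\begin{equation}\label{eq:OU}
|p_t|\leq\rme^{-c(t-s)}|p_s|+C+\sigma\left|\int_s^t\rme^{-\gamma(t-r)M^{-1}}dW_r\right|.
\end{equation}
The supremum of the last term over any unit time interval has Gaussian tails, uniformly. Hence, for $t,z\geq0$,
\begin{align}
\PP_{s,x}\Big(\sup_{r\leq t}|p_{s+r}|\geq|p|+C+z\Big)&\leq C(1+t)\,\rme^{-cz^2},\label{eq:supp}\\
\EE_{s,x}\exp\Big(\sup_{r\leq t}|Q_{s+r}-Q_s|\Big)&\leq\rme^{C(1+|p|+t)}.\label{eq:supQ}
\end{align}
Using~\eqref{eq:OU}, we fix $R\geq1$ such that $\PP_{s,\nu}(|p_t|\leq R)\geq1/2$ for all $s\leq t$.

\begin{prop}[Minorization and loss of memory]\label{prop:erg}
\leavevmode
\begin{enumerate}[(i)]
\item Let $t>0$ and let $\mathcal B$ be a ball of $\RR^{2d}$. There is $c>0$ such that, for every $s\geq0$, every starting point $(Q_s,p_s)\in\mathcal B$ and every Borel set $A\subset\mathcal B$, the probability that $(Q_{s+t},p_{s+t})\in A$ is at least $c|A|$.
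\item For all $s,t\geq0$ and all $x=(q,p)$, $x'=(q',p')$,
\[
\big\|\PP_{s,x}(x_{s+t}\in\cdot)-\PP_{s,x'}(x_{s+t}\in\cdot)\big\|_{\rm TV}\leq C(1+|p|+|p'|)\rho^t.
\]
\end{enumerate}
\end{prop}

Without periodicity in time there is in general no effective drift or diffusion matrix. Two sequences take their place.

\begin{prop}[Asymptotic moments]\label{prop:mom}
There exist vectors $(m_n)_{n\geq0}$ and symmetric matrices $(\Sigma_n)_{n\geq0}$, with bounded increments and $m_0=0$, $\Sigma_0=0$, having the following properties. For integers $k\leq n$, let $\overline S_{k,n}=S_n-S_k-(m_n-m_k)$. Let $\Omega_n$ be either $\{|p_n|\leq R\}$ or the whole probability space, and set
\begin{equation}\label{eq:J}
J(k,n)=\EE_{k,\nu}\Big[\mathbf 1_{\Omega_n}\Big(1,\ \overline S_{k,n},\ \overline S_{k,n}^{\,\otimes2}-(\Sigma_n-\Sigma_k)\Big)\Big].
\end{equation}
Then $|J(k,n)|\leq C$, and
\begin{equation}\label{eq:dJ}
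|J(k,n)-J(k+1,n)|\leq C\rho^{n-k}\quad(k<n),\qquad \Sigma_n-\Sigma_k\geq\big(c(n-k)-C\big)\Id.
\end{equation}
Under Assumption~\ref{as:2}, $m_n=n\cV$ and $\Sigma_n=2n\sD$ for a vector $\cV$ and a positive definite matrix~$\sD$.
\end{prop}

\section{Gaussian approximation with logarithmic error}\label{sec:KMT}

\subsection{General result}

\begin{theorem}\label{thm:KMT}
Under Assumption~\ref{as:1}, there exist $c,C>0$ and a continuous Gaussian process $G$ with independent increments, depending only on the coefficients of~\eqref{eq:L}, such that $G_0=0$,
\[
c(t-s)\Id\leq\Cov(G_t-G_s)\leq C(t-s)\Id\qquad(s\leq t),
\]
and the following statements hold.
\begin{enumerate}[(i)]
\item For every deterministic initial condition and every $t\geq2$, there is a coupling of $Q$ and $G$ such that
\begin{equation}\label{eq:KMT}
\EE\exp\Big(c\sup_{s\leq t}|Q_s-Q_0-G_s|\Big)\leq t\,\rme^{|p_0|}.
\end{equation}
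\item For every initial law, there is a coupling on $[0,\infty)$ such that $Q_t-G_t=\mathrm O(\log t)$ almost surely.
\item Under Assumption~\ref{as:2}, $G_t=t\cV+\sqrt2\,\sD^{1/2}B_t$.
\end{enumerate}
\end{theorem}

For smooth space-time periodic forces, $\cV$ and $\sD$ are the drift and diffusion matrix of~\cite{JPS}, by uniqueness of the scaling limit. In general, $G_n$ has mean $m_n+\mathrm O(1)$ and covariance $\Sigma_n+\mathrm O(1)$.

\subsection{Regeneration with prescribed moments}

The splitting method of Nummelin and Athreya--Ney~\cite{Num,AN} cuts a trajectory into independent blocks. Conditioning on the cutting times changes the mean and covariance of each block by a bounded amount, and these changes add up to a fluctuation of order $\sqrt t$. We remove this fluctuation by choosing the lattice jump made at each cut so that it compensates the change exactly.

\begin{prop}\label{prop:reg}
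There exist an integer $L\geq1$ and $h\in(0,1)$ with the following properties. Set
\[
\mathsf S_j=S_{jL}-m_{jL},\qquad\Gamma_j=\Sigma_{(j+1)L}-\Sigma_{jL}.
\]
Then $c\,\Id\leq\Gamma_j\leq C\,\Id$. For every integer $a\geq0$, on an extension of the probability space of $\PP_{aL,\nu}$, there are random integers $a=\tau_0<\tau_1<\cdots$ such that:
\begin{enumerate}[(i)]
\item the gaps $\tau_{i+1}-\tau_i$ are independent, and equal $g\geq1$ with probability $h(1-h)^{g-1}$;
\item given all the $\tau_i$, the blocks $(\mathsf S_j-\mathsf S_{\tau_i})_{\tau_i\leq j\leq\tau_{i+1}}$ are independent, and the law of each depends only on its endpoints;
\item under the law of the block with endpoints $k<l$,
\[
\EE(\mathsf S_l-\mathsf S_k)=0,\qquad\Cov(\mathsf S_l-\mathsf S_k)=\sum_{k\leq j<l}\Gamma_j,\qquad
\EE\exp\Big(\max_{k\leq j\leq l}|\mathsf S_j-\mathsf S_k|\Big)\leq\rme^{C(l-k)}.
\]
\end{enumerate}
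\end{prop}

For random sequences indexed by $0\leq n\leq N$, with $N\geq2$, we write $Z\simeq Z'$ if some coupling satisfies
\[
\EE\exp\Big(c\max_{n\leq N}|Z_n-Z'_n|\Big)\leq CN^C,
\]
with constants independent of $N$. This relation is transitive, by gluing couplings and applying the Cauchy--Schwarz inequality.

\begin{prop}\label{prop:ren}
Let $0=\tau_0<\tau_1<\cdots$ have gaps as in Proposition~\ref{prop:reg}(i), and let $c\,\Id\leq\Gamma_j\leq C\,\Id$. Independently of the $\tau_i$, let $(X_{k,l})_{k<l}$ be independent centered vectors with
\[
\Cov X_{k,l}=\sum_{k\leq j<l}\Gamma_j,\qquad\EE\,\rme^{|X_{k,l}|}\leq\rme^{C(l-k)}.
\]
Then $Z_n=\sum_{i\geq1:\,\tau_i\leq n}X_{\tau_{i-1},\tau_i}$ satisfies $Z\simeq Z^{\rm G}$, where $Z^{\rm G}$ is the Gaussian walk with independent centered steps of covariances $\Gamma_j$. The constants depend only on $d$, $h$ and the constants in the hypotheses.
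\end{prop}

Zaitsev's theorem cannot simply be applied given the $\tau_i$, because the longest block has length of order $\log N$ and the constants would no longer be uniform. We therefore treat the long blocks separately and condition only on their right endpoints. Applying a strong approximation theorem conditionally is an idea used in~\cite{BLW}.

\section{Exact rates for space-time periodic forcing}\label{sec:sharp}

In this section Assumption~\ref{as:2} holds. For $1\leq r<\infty$, define
\[
\mathcal W_r(\eps)=\inf\Big(\EE\sup_{t\leq1}\big|Q^\eps_t-\sqrt2\,\sD^{1/2}B_t\big|^r\Big)^{1/r},
\]
where the infimum runs over all couplings. Other finite time intervals are obtained by rescaling. We write $f\asymp g$ when $f/g$ stays between two positive constants as $\eps\to0$.

\begin{theorem}\label{thm:sharp}
Let Assumptions~\ref{as:1} and~\ref{as:2} hold, and let $\EE|p_0|^r<\infty$. Then $\mathcal W_r(\eps)=\mathrm O(\eps|\log\eps|)$. Moreover:
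\begin{enumerate}[(i)]
\item If $b$ is smooth and depends on the position, then $\mathcal W_r(\eps)\asymp\eps|\log\eps|$. There is in fact $c>0$ such that
\begin{equation}\label{eq:low}
\inf_{\rm couplings}\PP\Big(\sup_{s\leq t}|Q_s-Q_0-G_s|\geq c\log t\Big)\xrightarrow[t\to\infty]{}1.
\end{equation}
\item If $b$ does not depend on the position, then $\mathcal W_r(\eps)\asymp\eps|\log\eps|^{1/2}$.
\end{enumerate}
\end{theorem}

In particular, the order $\log t$ in Theorem~\ref{thm:KMT} cannot be improved. Following the principle of B\'artfai~\cite{Bar} and Erd\H{o}s and R\'enyi~\cite{ER}, we deduce~\eqref{eq:low} from a discrepancy between the large deviations of $Y$, defined in~\eqref{eq:Y}, and those of $\gamma G$. The latter are described by
\[
\Lambda(\kappa)=\log\EE\,\rme^{\gamma\kappa\cdot G_1}=\gamma\,\kappa\cdot\cV+\gamma^2\kappa^T\sD\kappa.
\]
The main point is that such a discrepancy always exists.

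\begin{prop}[Rigidity]\label{prop:rig}
Suppose that $b$ is smooth, space-time periodic, and depends on the position. There exist $\kappa\in\RR^d$, $\delta,C>0$ and a sign $\varsigma\in\{-1,1\}$ such that, for every $x=(q,p)$ and every integer $\ell\geq1$,
\begin{equation}\label{eq:rig}
\varsigma\Big(\log\EE_{0,x}\,\rme^{\kappa\cdot Y_\ell}-\ell\Lambda(\kappa)\Big)\geq\delta\ell-C(1+|p|).
\end{equation}
\end{prop}

The proof examines the particle at large imposed velocities. Resonant velocities detect the non-gradient part of the force, and velocities in a Diophantine direction detect the gradient part. Expansions along Diophantine directions were used for inverse problems for effective Hamiltonians in~\cite{LTY,JTY}. We adapt that idea to a degenerate, time-dependent operator with unbounded coefficients.

\begin{remark}
Smoothness enters only in the gradient step. The proof gives Theorem~\ref{thm:sharp}(i) for every bounded measurable space-time periodic force which is not of the form $b_0(t)-\nabla U(t,q)$. We do not prove the lower bound $\eps|\log\eps|$ for nonsmooth forces of this form.
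\end{remark}

\section{Proofs of the results}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:erg}}

\paragraph{Minorization.}
Only $\|b\|_\infty$ enters the estimates, so we take $s=0$. Let $\PP^0$ be the law for $b=0$. Under $\PP^0$, the process $X=(Q,p)$ is Gaussian, and its transition density $g_r(z,\cdot)$ has mean $\rme^{r\mathsf A}z$, for a constant matrix $\mathsf A$, and covariance $\mathsf C_r>0$. As $r\to0$,
\[
\mathrm{diag}(r^{-3/2},r^{-1/2})\,\mathsf C_r\,\mathrm{diag}(r^{-3/2},r^{-1/2})\longrightarrow
\sigma^2\begin{pmatrix}M^{-2}/3&M^{-1}/2\\M^{-1}/2&\Id\end{pmatrix}>0,
\]
and $\rme^{r\mathsf A}(0,e)=(\mathrm O(r),\mathrm O(1))$ for unit vectors $e$. Differentiating in the initial momentum therefore gives
\[
|\nabla_pg_r(z,z')|\leq Cr^{-1/2}\,\widetilde g_r(z,z'),\qquad0<r\leq t,
\]
where $\widetilde g_r$ is the Gaussian density with the same mean and covariance $2\mathsf C_r$.

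Let $f(r,z)=\int_Ag_{t-r}(z,z')\,dz'$. Then $\mathbf 1_A(X_t)=\PP^0(X_t\in A)+\sigma\int_0^t\nabla_pf(r,X_r)\cdot dW_r$. The function $z'\mapsto\EE^0\,\widetilde g_{t-r}(X_r,z')$ is a Gaussian density with covariance at least $\mathsf C_t$, so it is bounded by a constant. By It\^o's isometry,
\[
\left|\EE^0\left[\mathbf 1_A(X_t)\int_0^tb\cdot dW\right]\right|\leq C\int_0^t\EE^0|\nabla_pf(r,X_r)|\,dr\leq C|A|\int_0^t\frac{dr}{\sqrt{t-r}}\leq C|A|.
\]
We may assume $|A|>0$. Since $\PP^0(X_t\in A)\geq c|A|$, the Girsanov density
\[
\mathcal Z=\exp\Big(\sigma^{-1}\int_0^tb\cdot dW-\tfrac12\sigma^{-2}\int_0^t|b|^2\Big)
\]
satisfies $\EE^0[\log\mathcal Z\mid X_t\in A]\geq-C$. Jensen's inequality gives $\PP(X_t\in A)\geq\rme^{-C}\,\PP^0(X_t\in A)$, which proves~(i).

\paragraph{Loss of memory.}
By~\eqref{eq:OU}, $\EE_{s,x}|p_{s+1}|\leq\rme^{-c}|p|+C$. By~(i), on each set $\{|p|\leq R'\}$ the unit-time kernel of $x_t$ dominates a fixed multiple of $\nu$. Under these two conditions, \cite[Theorem~1.3]{HM} states that the kernel contracts the distance $\int(1+\alpha|p|)\,d|\mu-\mu'|$ between probability measures by a factor $\rho<1$. The numbers $\alpha>0$ and $\rho$ depend only on the constants in the two conditions, hence not on $s$. Composing these contractions proves~(ii).

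\subsection{Proof of Proposition~\ref{prop:mom}}

Let $\Delta_i=S_{i+1}-S_i$. By~\eqref{eq:OU} and~\eqref{eq:supQ}, all its moments under $\PP_{k,\nu}$ are bounded uniformly in $k\leq i$. Let $\xi$ be a function of the trajectory up to time $i$, and $\xi'$ a function of $(x_l,\Delta_l)_{l\geq j}$, both with uniformly bounded fourth moments. Proposition~\ref{prop:erg}(ii) gives
\begin{equation}\label{eq:mix}
|\Cov_{k,\nu}(\xi,\xi')|\leq C\rho^{j-i}\quad(k\leq i\leq j),\qquad
|\EE_{k,\nu}\xi'-\EE_{k+1,\nu}\xi'|\leq C\rho^{j-k}\quad(k<j).
\end{equation}
The first bound uses Davydov's inequality $|\Cov(\xi,\xi')|\leq C\alpha^{1/2}\|\xi\|_4\|\xi'\|_4$, where $\alpha$ is the strong mixing coefficient~\cite{Dav}. The second uses the Cauchy--Schwarz inequality.

\paragraph{Construction of the sequences.}
Set $\mu^k_i=\EE_{k,\nu}\Delta_i$ and $v^k_{ij}=\Cov_{k,\nu}(\Delta_i,\Delta_j)$, with the value $0$ when a lower index is smaller than $k$. For $i,j<n$, let $\widehat\mu^k_i$ and $\widehat v^k_{ij}$ be the same quantities conditioned on $\Omega_n$. They are built from expectations of $\mathbf 1_{\Omega_n}$, $\Delta_i\mathbf 1_{\Omega_n}$ and $\Delta_i\otimes\Delta_j\mathbf 1_{\Omega_n}$, with denominators at least $1/4$. For $k\leq i\leq j<n$, \eqref{eq:mix} yields
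\[
|v^k_{ij}|+|\widehat v^k_{ij}|\leq C\rho^{j-i},\qquad
|v^k_{ij}-v^{k+1}_{ij}|+|\widehat v^k_{ij}-\widehat v^{k+1}_{ij}|\leq C\rho^{i-k},\qquad
|\widehat v^k_{ij}-v^k_{ij}|\leq C\rho^{n-j}.
\]
Indeed, the first estimate comes from factoring out $\Delta_i$, the second from changing the initial time, and the third from factoring out $\mathbf 1_{\Omega_n}$. The last two also hold for the means, with $j=i$.

The first two estimates imply $|v^k_{ij}-v^{k+1}_{ij}|\leq C\rho^{(j-k)/2}$. We can thus define sequences with bounded increments by
\[
m_{k+1}-m_k=\sum_{i\geq k}(\mu^k_i-\mu^{k+1}_i),\qquad
\Sigma_{k+1}-\Sigma_k=\sum_{i,j\geq k}(v^k_{ij}-v^{k+1}_{ij}).
\]
Under Assumption~\ref{as:2} these increments do not depend on $k$.

One of $i-k$, $j-i$, $n-j$ is at least $(n-k)/3$. Therefore
\[
\big|(\widehat v^k_{ij}-\widehat v^{k+1}_{ij})-(v^k_{ij}-v^{k+1}_{ij})\big|\leq C\rho^{(n-k)/3},
\]
and similarly for the means. Sum over $i,j<n$ and increase $\rho$. It follows that each of
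\[
\theta=\PP_{k,\nu}(\Omega_n),\qquad
\delta_1=\EE_{k,\nu}[\overline S_{k,n}\mid\Omega_n],\qquad
\delta_2=\Cov_{k,\nu}(\overline S_{k,n}\mid\Omega_n)-(\Sigma_n-\Sigma_k)
\]
changes by at most $C\rho^{n-k}$ when $k$ is replaced by $k+1$. At $k=n$ they equal $1,0,0$, so they are bounded. The estimates on $J=\theta\,(1,\delta_1,\delta_2+\delta_1^{\otimes2})$ follow.

\paragraph{Nondegeneracy.}
The $\Delta_j$ are independent given the chain $(x_j)$. For a unit vector $e$, therefore,
\[
\Var_{k,\nu}\big(e\cdot(S_n-S_k)\big)\geq\sum_{k\leq j<n}\EE_{k,\nu}\Var(e\cdot\Delta_j\mid x_j,x_{j+1}).
\]
Let $\pi_0$ be uniform on the set formed by $0$ and a basis of $\cL$. On $\{|p_j|\leq R\}$, Proposition~\ref{prop:erg}(i) shows that the law of $(\Delta_j,x_{j+1})$ given $x_j$ dominates $c\,\pi_0\otimes\nu$. Hence the conditional expectation of $|e\cdot\Delta_j-f(x_j,x_{j+1})|^2$ is bounded below there, uniformly in $e$ and in the function $f$. Each term of the sum is thus at least $c$. As $\delta_2$ is bounded when $\Omega_n$ is the whole space, the last bound in~\eqref{eq:dJ} follows.

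\subsection{Proof of Proposition~\ref{prop:reg}}

We use the following lemma, proved at the end of this subsection.

\begin{lemma}\label{lem:lat}
There is $\gamma_0>0$ such that, for every $\mu\in\RR^d$ and every symmetric matrix $\Gamma\geq\gamma_0\Id$, some probability measure on $\cL$ has mean $\mu$ and covariance $\Gamma$. Its support is contained in a ball whose radius is bounded in terms of $|\mu|+|\Gamma|$.
\end{lemma}

\paragraph{The splitting.}
Let $\mathsf P_j(x,\cdot)$ be the law of $(S_{(j+1)L}-S_{jL},x_{(j+1)L})$ given $x_{jL}=x$. Start a block at index $k$ with $x_{kL}\sim\nu$, and let $\tau>k$ denote its cutting time. Suppose that $\tau>j$. If $|p_{jL}|>R$, make the next step with $\mathsf P_j$ and do not cut. If $|p_{jL}|\leq R$, use a decomposition
\begin{equation}\label{eq:split}
\mathsf P_j(x,\cdot)=\frac h{\theta_{k,j}}\,\pi_{k,j}\otimes\nu+\Big(1-\frac h{\theta_{k,j}}\Big)\widetilde{\mathsf P}_{k,j}(x,\cdot),
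\qquad\theta_{k,j}=\PP\big(|p_{jL}|\leq R\mid\tau>j\big),
\end{equation}
where $\pi_{k,j}$ is a law on $\cL$ to be chosen. Set $\tau=j+1$ when the first component is selected. After a cut, start a new block.

Provided each $\widetilde{\mathsf P}_{k,j}$ is a probability kernel, this procedure preserves the law of $(S_{jL},x_{jL})_j$. It also gives $\PP(\tau=j+1\mid\tau>j)=h$. At a cut, the new state has law $\nu$ and is independent of the finished block and of its length. Properties~(i) and~(ii) follow. The exponential bound in~(iii) follows from~\eqref{eq:supQ}, since $\PP(\tau=l)\geq\rme^{-C(l-k)}$.

It remains to choose $L$, $h$ and $\pi_{k,j}$ so that~\eqref{eq:split} is possible and the moments in~(iii) are correct. Fix $k$ and argue by induction on $j\geq k$. Assume that the steps up to index $j$ have been constructed, and that the moments are correct given $\tau=l$ for each $k<l\leq j$.

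\paragraph{Moments of an unfinished block.}
Take $\Omega_{jL}=\{|p_{jL}|\leq R\}$ and $J_l=J(lL,jL)$. Let $\Xi$ be the random triple in~\eqref{eq:J} whose expectation is $J_k$, and set $\widetilde J=\EE[\Xi\mid\tau>j]$.

Given $\tau=l\leq j$, the vector $\overline S_{kL,lL}$ is centered with covariance $\Sigma_{lL}-\Sigma_{kL}$. It is independent of the subsequent evolution, which has law $\PP_{lL,\nu}$. Expanding $\overline S_{kL,jL}=\overline S_{kL,lL}+\overline S_{lL,jL}$ gives $\EE[\Xi\mid\tau=l]=J_l$. Hence
\[
J_k=\sum_{l=k+1}^jh(1-h)^{l-k-1}J_l+(1-h)^{j-k}\widetilde J.
\]
Summation by parts turns this into
\[
\widetilde J-J_k=\sum_{l=k}^{j-1}\Big((1-h)^{l-j}-1\Big)(J_l-J_{l+1}).
\]
By~\eqref{eq:dJ}, $|J_l-J_{l+1}|\leq C\rho^{j-l-1}$, with constants independent of $L$. There is therefore $h_0>0$, independent of $L,k,j$, such that $|\widetilde J-J_k|\leq1/4$ when $h\leq h_0$.

The first component of $\widetilde J$ is $\theta_{k,j}$, and that of $J_k$ is at least $1/2$. Thus $\theta_{k,j}\geq1/4$. Moreover, conditionally on $\{\tau>j\}\cap\Omega_{jL}$, the vector $\overline S_{kL,jL}$ has mean $\delta_1'$ and covariance $\Sigma_{jL}-\Sigma_{kL}+\delta_2'$, where
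\[
|\delta_1'|+|\delta_2'|\leq C_*,
\]
and $C_*$ is independent of $L,k,j$ and of $h\leq h_0$.

\paragraph{Choice of the parameters.}
Using~\eqref{eq:dJ}, fix $L$ such that $\Gamma_j\geq(\gamma_0+C_*)\Id$ for all $j$. By Lemma~\ref{lem:lat}, choose $\pi_{k,j}$ with
\[
\text{mean }\ m_{(j+1)L}-m_{jL}-\delta_1'\qquad\text{and covariance }\ \Gamma_j-\delta_2'.
\]
All these laws are supported in one finite subset of $\cL$, which does not depend on $k$, $j$ or $h\leq h_0$. By Proposition~\ref{prop:erg}(i), there is $h_1>0$ such that $\mathsf P_j(x,\cdot)\geq h_1\,\pi\otimes\nu$ whenever $|p|\leq R$ and $\pi$ is a probability on that subset. With $h=\min(h_0,h_1/8)$, the decomposition~\eqref{eq:split} is possible.

Given $\tau=j+1$, the past has its conditional law given $\{\tau>j\}\cap\Omega_{jL}$, and the last jump is independent of it with law $\pi_{k,j}$. Means and covariances add up to the required values. This completes the induction.

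\begin{proof}[Proof of Lemma~\ref{lem:lat}]
After a linear change of variables, it suffices to treat $\cL=\mathbb Z^d$ and $\Gamma\geq\Id/4$. Let $\xi=\mu+(\Gamma-\Id/4)^{1/2}\zeta+\zeta'$, where $\zeta$ and $\zeta'$ are independent and uniform on $\{-1,1\}^d$ and $[-1/2,1/2]^d$. Given $\xi$, round its coordinates independently to neighboring integers, without bias. Each fractional part is uniform, so rounding adds $\Id/6$ to the covariance. Since $\Cov\zeta'=\Id/12$, the total is $\Gamma$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ren}}

We use Zaitsev's theorem in the following form.

\begin{lemma}\label{lem:zai}
Let $\xi_1,\dots,\xi_n$ be independent centered vectors with $\EE\,\rme^{c_0|\xi_i|}\leq C_0$ and $\Cov\xi_i\geq c_0\Id$. They can be coupled with independent centered Gaussian vectors $\xi_i'$ having the same covariances, so that
\[
\EE\exp\Big(c\max_{k\leq n}\Big|\sum_{i\leq k}(\xi_i-\xi_i')\Big|\Big)\leq(n+1)^C,
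\]
where $c,C$ depend only on $c_0,C_0,d$.
\end{lemma}

\begin{proof}
The theorem of~\cite{Zai} (see~\cite[Theorem~3]{ZaiICM}) gives this conclusion under two conditions. The covariances must lie between two fixed positive multiples of $\Id$. Also, for a fixed $\tau\geq1$, each $\varphi_i(z)=\log\EE\,\rme^{z\cdot\xi_i}$ must be analytic on $\{z\in\mathbb C^d:|z|<1/\tau\}$ and satisfy there
\[
|\partial_u\partial_v^2\varphi_i(z)|\leq\tau|u|\,v^T(\Cov\xi_i)v\qquad(u,v\in\RR^d).
\]
Under our hypotheses, $|\EE\,\rme^{z\cdot\xi_i}-1|\leq1/2$ on a fixed complex ball. Cauchy's estimates then give the second condition for $\tau$ large enough, and the first is immediate.
\end{proof}

In particular, consider two independent families which have the same means and covariances term by term, and which both satisfy these bounds after centering. Their partial sums can be coupled with the same type of estimate.

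Let $A_j=\Gamma_j^{1/2}\zeta_j$, where the $\zeta_j$ are independent, uniform on $\{-1,1\}^d$, and independent of everything else. Write $A_{k,l}=\sum_{k\leq j<l}A_j$. Call a block $[\tau_{i-1},\tau_i)$ \emph{short} if its length is at most $g_0$, and \emph{long} otherwise. The even integer $g_0$ is chosen so large that
\begin{equation}\label{eq:g0}
\big(1-(1-h)^{g_0/2}\big)^{2/g_0}\geq(1-h)^{1/2}.
\end{equation}
The largest length $g^*$ of a block starting in $[0,N]$ satisfies $\EE\,\rme^{cg^*}\leq CN$, by a union bound.

\paragraph{Short blocks.}
Condition on the cutting times in $[0,N]$. On short blocks, $X_{k,l}$ and $A_{k,l}$ have the same first two moments and satisfy the hypotheses of Lemma~\ref{lem:zai} uniformly. We replace the former by the latter and keep the long blocks unchanged. The resulting sequence coincides at cutting times with
\[
\widetilde Z_n=A_{0,n}+\sum_{[k,l)\ {\rm long},\ l\leq n}(X_{k,l}-A_{k,l}),
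\]
and differs from it by at most $Cg^*$ at other times. Thus $Z\simeq\widetilde Z$.

\paragraph{Long blocks.}
Now condition only on $A_0,\dots,A_{N-1}$ and on the right endpoints in $[0,N]$ of the long blocks. The renewal process starts afresh after each long block, so the lengths of these blocks are conditionally independent.

Let $l'<l$ be consecutive right endpoints, with $l'=0$ for the first one. Let $\mathsf u(j)$ be the probability that $j$ is a cutting time and that all blocks before it are short, with $\mathsf u(0)=1$. The long block ending at $l$ has length $g\in(g_0,l-l']$ with conditional probability proportional to
\[
\mathsf u(l-l'-g)\,(1-h)^{g}.
\]
Concatenation gives $\mathsf u(i+j)\geq\mathsf u(i)\mathsf u(j)$. The cuts occur independently at each index with probability $h$. Requiring one at $j$, and one in each of the consecutive complete windows of length $g_0/2$ in $\{1,\dots,j-1\}$, gives $\mathsf u(j)\geq h(1-h)^{j/2}$ by~\eqref{eq:g0}. Comparing the weight of $g$ with that of $g_0+1$, we find that the conditional probability of $g$ is at most
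\[
\frac{(1-h)^{g-g_0-1}}{\mathsf u(g-g_0-1)}\leq h^{-1}(1-h)^{(g-g_0-1)/2}.
\]

Since $|A_{l-g,l}|\leq Cg$ and $\EE\,\rme^{c|X_{l-g,l}|}\leq\rme^{cCg}$ for $c\leq1$, the vectors $X_{l-g,l}-A_{l-g,l}$ have uniformly bounded conditional exponential moments for small $c$. They are conditionally independent and are added at the fixed times $l$. Their conditional covariances are at least $c\,\Id$, as is seen by conditioning further on $g$.

The same holds if each $X_{k,l}$ is replaced by an independent copy $A'_{k,l}$ of $A_{k,l}$. This replacement does not change the conditional means and covariances. By Lemma~\ref{lem:zai},
\[
\widetilde Z\simeq\widetilde Z',\qquad\widetilde Z'_n=A_{0,n}+\sum_{[k,l)\ {\rm long},\ l\leq n}(A'_{k,l}-A_{k,l}).
\]

\paragraph{Conclusion.}
Given the cutting times, the values of $\widetilde Z'$ at those times have the same joint law as the values of $(A_{0,n})_n$. Up to another error $Cg^*$, we get $\widetilde Z'\simeq(A_{0,n})_n$. A last application of Lemma~\ref{lem:zai} gives $(A_{0,n})_n\simeq Z^{\rm G}$. All the conditioning variables above take finitely many values, so the conditional couplings can be assembled without any measurability issue.

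\subsection{Proof of Theorem~\ref{thm:KMT}}

On $[jL,(j+1)L]$, let $G$ evolve as a Brownian motion with drift $(m_{(j+1)L}-m_{jL})/L$ and covariance $\Gamma_j/L$ per unit time. The covariance bounds and~(iii) follow from Propositions~\ref{prop:mom} and~\ref{prop:reg}.

\paragraph{Finite horizon.}
Let $s=aL$ and first take $x_s\sim\nu$. By Proposition~\ref{prop:reg} and a union bound, the largest oscillation of $\mathsf S$ within a block starting in $[a,a+N]$ has an exponential moment, of a fixed small order, at most $CN$. Proposition~\ref{prop:ren} then gives
\begin{equation}\label{eq:skel}
(S_{s+nL}-S_s)_{n\leq N}\simeq(G_{s+nL}-G_s)_{n\leq N}.
\end{equation}

For an arbitrary initial state $x$, we use Goldstein's theorem~\cite{Gol}. It provides a coupling of any two random sequences for which the probability of a disagreement at some index $\geq n$ equals the total variation distance between the laws of the sequences shifted by $n$. Apply it to $(\Delta_{s+j})_{j\geq0}$ under $\PP_{s,x}$ and $\PP_{s,\nu}$. By Proposition~\ref{prop:erg}(ii), the sequences agree from an index $n_*$ onwards, with $\PP(n_*\geq n)\leq C(1+|p|)\rho^n$. Let $\mathcal E$ be the largest difference between their partial sums. The Cauchy--Schwarz inequality and~\eqref{eq:supQ} give, for small $c$,
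\[
\EE\,\rme^{c\mathcal E}\leq\sum_{n\geq0}\PP(n_*=n)^{1/2}\,\rme^{Cc(1+|p|+n)}\leq C\rme^{C|p|}.
\]

Extend the couplings to the full trajectories by regular conditional distributions. The oscillations of $Q$ and $G$ on each interval of length $L$ have exponential moments at most $C\rme^{C|p|}$, by~\eqref{eq:OU} and~\eqref{eq:supQ}. Together with~\eqref{eq:skel}, a union bound gives, for $t\geq2$,
\begin{equation}\label{eq:KMTs}
\EE\exp\Big(c\sup_{r\leq t}|Q_{s+r}-Q_s-(G_{s+r}-G_s)|\Big)\leq\big(t\,\rme^{|p|}\big)^C.
\end{equation}
By Jensen's inequality, we can reduce $c$ so that the exponent $C$ becomes $1$. Taking $s=0$ proves~(i).

\paragraph{Infinite horizon.}
The coupling in~\eqref{eq:KMTs} can be chosen measurably in $x$. Indeed, optimal couplings for a continuous nonnegative cost on Polish spaces admit a measurable selection~\cite[Corollary~5.22]{Vil}.

Let $t_k=L\,2^{2^k}$. Use any coupling on $[0,t_0]$. On $[t_k,t_{k+1}]$, conditionally on the past, use~\eqref{eq:KMTs} with initial state $x_{t_k}$. The conditional law of the Gaussian increments does not depend on the past, so both marginal laws are correct. The error made on this interval exceeds $c^{-1}(2\log t_{k+1}+|p_{t_k}|)$ with probability at most $1/t_{k+1}$. By~\eqref{eq:OU} and the Borel--Cantelli lemma, it is almost surely $\mathrm O(2^k)$. The errors up to time $t_{k+1}$ sum to $\mathrm O(2^k)=\mathrm O(\log t_k)$, which proves~(ii).

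\subsection{Proof of Proposition~\ref{prop:rig}}

Let $\langle\cdot\rangle$ denote the average over $\M$, and $\cL^*=\{K:K\cdot\cL\subset2\pi\mathbb Z\}$. Set
\[
b_0(t)=\langle b(t,\cdot)\rangle,\qquad\overline b=\int_0^1b_0,\qquad
\widehat b(n,K)=\int_0^1\big\langle b(t,q)\,\rme^{-\ri(2\pi nt+K\cdot q)}\big\rangle\,dt.
\]
For $\kappa\in\RR^d$, let $u=2\kappa/\beta$ and $y=p-Mu$. By~\eqref{eq:Y} and Girsanov's theorem,
\begin{equation}\label{eq:tilt}
\EE_{0,x}\,\rme^{\kappa\cdot Y_\ell}=\rme^{\sigma^2|\kappa|^2\ell/2}\;\widetilde\EE\exp\int_0^\ell\kappa\cdot b(s,Q_s)\,ds,
\end{equation}
where, under $\widetilde\PP$,
\[
dQ_s=(u+M^{-1}y_s)\,ds,\qquad dy_s=\big(b(s,Q_s)-\gamma M^{-1}y_s\big)\,ds+\sigma\,d\widetilde W_s.
\]

Suppose that~\eqref{eq:rig} fails for every choice of the parameters. Then any bound
\[
\log\EE_{0,x}\,\rme^{\kappa\cdot Y_\ell}\geq\ell\Lambda'-C_\kappa(1+|p|),
\]
valid for all $x$ and $\ell$, implies $\Lambda(\kappa)\geq\Lambda'$. Upper bounds transfer to $\Lambda$ in the same way. For instance, \eqref{eq:tilt} gives
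\begin{equation}\label{eq:up}
\Lambda(\kappa)\leq\tfrac12\sigma^2|\kappa|^2+\|b\|_\infty|\kappa|.
\end{equation}
We will show that $b=b_0(t)$, contrary to the hypothesis.

\paragraph{Reduction to gradient forces.}
Let $w$ be a smooth positive function on $\M$ with $\langle w\rangle=1$. Add to the equation for $y$ the bounded drift
\[
\alpha_s=-b(s,Q_s)+\beta^{-1}\nabla\log w(Q_s-us),
\]
and call the resulting law $\PP^\alpha$. Girsanov's theorem and Jensen's inequality give
\[
\log\widetilde\EE\exp\int_0^\ell\kappa\cdot b\,ds\geq\EE^\alpha\int_0^\ell\Big(\kappa\cdot b(s,Q_s)-\frac{|\alpha_s|^2}{2\sigma^2}\Big)ds.
\]
Under $\PP^\alpha$, the pair $(Q_s-us,y_s)$ is an equilibrium Langevin dynamics, whose Gibbs measure has position density $w$. By Proposition~\ref{prop:erg}(ii), the right-hand side is at least
\[
\int_0^\ell\big\langle\kappa\cdot b(s,\cdot+us)\,w\big\rangle\,ds-C_w\ell-C_{w,\kappa}(1+|p|),
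\]
where $C_w$ does not depend on $\kappa$.

The choice $w=1$ gives $\Lambda(\kappa)\geq\frac12\sigma^2|\kappa|^2+\kappa\cdot\overline b-C$ for all $\kappa$. Recall that $\Lambda$ is a polynomial of degree two which vanishes at $0$. This bound and~\eqref{eq:up} first determine its quadratic part, and then its linear part:
\begin{equation}\label{eq:free}
\Lambda(\kappa)=\tfrac12\sigma^2|\kappa|^2+\kappa\cdot\overline b.
\end{equation}

Next fix $K\in\cL^*\setminus\{0\}$ and $n\in\mathbb Z$, and suppose that $K\cdot u=-2\pi n$. For $w(q)=1+\frac12\cos(K\cdot q+\vartheta)$ and integer $\ell$,
\[
\frac1\ell\int_0^\ell\big\langle\kappa\cdot b(s,\cdot+us)\,w\big\rangle\,ds
=\kappa\cdot\overline b+\frac12\,\mathrm{Re}\big(\rme^{-\ri\vartheta}\kappa\cdot\widehat b(n,K)\big).
\]
The constant $C_w$ can be taken independent of $\vartheta$. Optimizing in $\vartheta$ and using~\eqref{eq:free}, we see that $\kappa\mapsto\kappa\cdot\widehat b(n,K)$ is bounded on an affine hyperplane with normal $K$. Hence $\widehat b(n,K)\in\mathbb CK$. This holds for all $n$ and all $K\neq0$, so
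\[
b(t,q)=b_0(t)-\nabla U(t,q),\qquad\langle U(t,\cdot)\rangle=0,
\]
with $U$ space-time periodic. From now on we use that $b$, and hence $U$, is smooth. Suppose that $U\neq0$.

\paragraph{Expansion at large velocity.}
Choose a unit vector $e$ such that $|K\cdot e|\geq c|K|^{-d}$ for all $K\in\cL^*\setminus\{0\}$; almost every $e$ has this property for some $c$. Then $\partial=e\cdot\nabla_q$ is invertible on smooth periodic functions with zero spatial average. Set $U_j=\partial^{-j}U$. Take $u=\lambda e$, that is, $\kappa=\beta\lambda e/2$, with $\lambda$ large. Introduce
\[
\mathsf D=\partial_t+M^{-1}y\cdot\nabla_q,\qquad
\mathsf N=(b_0-\gamma M^{-1}y)\cdot\nabla_y+\frac{\sigma^2}2\Delta_y,
\]
and
\[
\cH(\phi)=\lambda\partial\phi+(\mathsf D+\mathsf N)\phi-\nabla U\cdot\nabla_y\phi+\frac{\sigma^2}2|\nabla_y\phi|^2-\frac{\beta\lambda}2\partial U.
\]
By It\^o's formula, for smooth $\phi(t,q,y)$,
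\begin{equation}\label{eq:mart}
\exp\Big(\phi(t,Q_t,y_t)+\int_0^t\big[\kappa\cdot(b-b_0)-\cH(\phi)\big](s,Q_s,y_s)\,ds\Big)
\end{equation}
is a positive local martingale under $\widetilde\PP$.

We look for $\phi$ of the form $\frac\beta2U+\psi$, where $\psi=\lambda^{-1}\psi_1+\lambda^{-2}\psi_2+\lambda^{-3}\psi_3$. The terms of order $\lambda$ in $\cH(\phi)$ cancel. Those of orders $1$ and $\lambda^{-1}$ cancel if
\[
\partial\psi_1+\frac\beta2\mathsf DU=0,\qquad
\partial\psi_2+(\mathsf D+\mathsf N)\psi_1-\nabla U\cdot\nabla_y\psi_1=0.
\]
Let $E=\nabla U_1\cdot M^{-1}\nabla U_1$, so that $\partial E=2\nabla U\cdot M^{-1}\nabla U_1$. The two equations are solved by
\[
\psi_1=-\frac\beta2\mathsf DU_1,\qquad
\psi_2=\frac\beta2\mathsf D^2U_2+\frac\beta2(b_0-\gamma M^{-1}y)\cdot M^{-1}\nabla U_2-\frac\beta4\big(E-\langle E\rangle\big).
\]
In particular,
\[
\nabla_y\psi_1=-\frac\beta2M^{-1}\nabla U_1,\qquad
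\nabla_y\psi_2=\beta M^{-1}\mathsf D\nabla U_2-\frac{\beta\gamma}2M^{-2}\nabla U_2.
\]

The coefficient of $\lambda^{-2}$ is $\partial\psi_3+\mathcal R$, where
\[
\mathcal R=(\mathsf D+\mathsf N)\psi_2-\nabla U\cdot\nabla_y\psi_2+\frac{\sigma^2}2|\nabla_y\psi_1|^2.
\]
The first term has zero spatial average, because $\langle\psi_2\rangle=0$ for all $(t,y)$. For the second, integration by parts gives
\[
-\langle\nabla U\cdot\nabla_y\psi_2\rangle=\langle\nabla U_1\cdot\partial\nabla_y\psi_2\rangle
=\frac\beta2\frac d{dt}\langle E\rangle-\frac{\beta\gamma}2\big\langle|M^{-1}\nabla U_1|^2\big\rangle.
\]
The third term equals $\frac{\beta\gamma}4|M^{-1}\nabla U_1|^2$. Thus $\langle\mathcal R\rangle=\omega(t)$ does not depend on $y$, and
\begin{equation}\label{eq:omega}
\overline\omega=\int_0^1\omega(t)\,dt=-\frac{\beta\gamma}4\int_0^1\big\langle|M^{-1}\nabla U_1|^2\big\rangle\,dt<0.
\end{equation}
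Set $\psi_3=\partial^{-1}(\omega-\mathcal R)$. Each $\psi_j$ is a polynomial in $y$ of degree at most $j$, with smooth space-time periodic coefficients. We obtain
\begin{equation}\label{eq:exp}
\cH\Big(\frac\beta2U+\psi\Big)=\lambda^{-2}\omega(t)+\mathrm O\big(\lambda^{-3}(1+|y|)^4\big).
\end{equation}

\paragraph{Truncation in the momentum.}
Let $R_\lambda=\lambda^{1/5}$. Let $\chi$ be a smooth cutoff, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. Set $\phi=\frac\beta2U+\chi(y/R_\lambda)\psi$. For $|y|\leq2R_\lambda$,
\[
|\psi|+|\partial_t\psi|+|\nabla_q\psi|\leq C(1+|y|)/\lambda,\qquad|\nabla_y\psi|+|\nabla_y^2\psi|\leq C/\lambda.
\]
Consequently, for large $\lambda$, we have $|\nabla_y\phi|\leq1$ and
\[
\cH(\phi)\leq\lambda^{-2}\omega(t)+C\lambda^{-11/5}\quad(|y|\leq R_\lambda),\qquad
\cH(\phi)\leq C_1(1+|y|)\quad(|y|\geq R_\lambda),
\]
with $C_1>0$ independent of $\lambda$. The first bound is~\eqref{eq:exp}. The second uses the exact cancellation of the terms of order $\lambda$ involving $U$.

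To control large momenta, add to $\phi$ the function
\[
\Theta(y)=a\log\Big(1+\rme^{\sqrt{1+|y|^2}-R_\lambda}\Big),\qquad\text{and set}\qquad
\mathsf s(y)=\Big(1+\rme^{R_\lambda-\sqrt{1+|y|^2}}\Big)^{-1}.
\]
Then $\nabla\Theta=a\,\mathsf s\,y/\sqrt{1+|y|^2}$ and $\Delta\Theta\leq Ca\,\mathsf s$. Therefore
\[
\cH(\phi+\Theta)-\cH(\phi)\leq a\,\mathsf s(y)\big(C(1+a)-c_1|y|\big),
\]
with $C,c_1>0$ independent of $a$ and $\lambda$. Fix $a=8C_1/c_1$. The right-hand side is at most $C\rme^{-R_\lambda}$ everywhere, since it is positive only on a fixed ball. On $\{|y|\geq R_\lambda\}$ we have $\mathsf s\geq1/2$, so for large $\lambda$ it is at most $-2C_1|y|$ there. For one sufficiently large $\lambda$, it follows that
\[
\cH(\phi+\Theta)\leq\lambda^{-2}\big(\omega(t)-\overline\omega/2\big)\qquad\text{for all }(t,q,y).
\]

The function $\phi+\Theta$ is bounded below and grows at most linearly in $y$. The process~\eqref{eq:mart} built from it is a supermartingale. Together with~\eqref{eq:tilt}, this gives
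\[
\log\EE_{0,x}\,\rme^{\kappa\cdot Y_\ell}\leq\ell\Big(\tfrac12\sigma^2|\kappa|^2+\kappa\cdot\overline b+\frac{\overline\omega}{2\lambda^2}\Big)+C_\lambda(1+|p|).
\]
By~\eqref{eq:omega}, this contradicts~\eqref{eq:free}. Hence $U=0$ and $b=b_0(t)$, the desired contradiction.

\subsection{Proof of Theorem~\ref{thm:sharp}}

Write $\mathcal E_t=\sup_{s\leq t}|Q_s-Q_0-G_s|$ and $p^*_t=\sup_{s\leq t}|p_s|$. By Brownian scaling, $\mathcal W_r(\eps)$ is $\eps$ times the infimum over couplings of $\|\mathcal E_t\|_{L^r}$, with $t=\eps^{-2}$. By~\eqref{eq:supp}, there is $C$ such that
\begin{equation}\label{eq:pstar}
\PP\big(p^*_t\leq C\sqrt{\log t}\,\big)\longrightarrow1,\qquad\|p^*_t\|_{L^r}=\mathrm O\big(\sqrt{\log t}\,\big).
\end{equation}

\paragraph{Upper bound.}
Apply~\eqref{eq:KMT} conditionally on the initial state, using the measurable selection mentioned above. Then $\PP(c\,\mathcal E_t\geq\log t+|p_0|+z)\leq\rme^{-z}$ for all $z\geq0$. Hence $\|\mathcal E_t\|_{L^r}=\mathrm O(\log t)$.

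\paragraph{Position-dependent forces.}
Take $\kappa,\delta,\varsigma$ from Proposition~\ref{prop:rig}. Let $\ell=\lfloor a\log t\rfloor$ and $n=\lfloor t/\ell\rfloor$, with $a>0$ to be fixed, and set
\[
Z=\sum_{j<n}\rme^{\kappa\cdot(Y_{(j+1)\ell}-Y_{j\ell})},\qquad
Z'=\sum_{j<n}\rme^{\gamma\kappa\cdot(G_{(j+1)\ell}-G_{j\ell})}.
\]
Let $z_j$ be the conditional expectation of the $j$th term of $Z$, given the past of $(Q,p)$ at time $j\ell$. By~\eqref{eq:tilt}, $z_j\geq\rme^{-C\ell}$, and the second moment of that term is at most $\rme^{C\ell}$. Orthogonality of martingale increments gives
\[
\EE\left|\frac Z{\sum_{j<n}z_j}-1\right|^2\leq\frac{\rme^{3C\ell}}n,
\]
which tends to $0$ if $a$ is small enough. In the same way, after reducing $a$ if necessary, $Z'/(n\rme^{\ell\Lambda(\kappa)})\to1$ in probability.

By periodicity in time, \eqref{eq:rig} applies to every $z_j$. With~\eqref{eq:pstar}, we obtain, with probability tending to one,
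\[
|\log Z-\log Z'|\geq\delta\ell-C\sqrt{\log t}.
\]
Each estimate leading to this bound concerns only one of the two marginal laws, so the convergence is uniform over couplings. On the other hand, a termwise comparison using~\eqref{eq:Y} gives
\[
|\log Z-\log Z'|\leq2|\kappa|\,(\gamma\mathcal E_t+p^*_t).
\]
This proves~\eqref{eq:low}, and therefore~(i).

\paragraph{Position-independent forces.}
If $b=b_0(t)$, then~\eqref{eq:Y} reads
\[
Q_t-Q_0-\frac{t\,\overline b}\gamma-\frac\sigma\gamma W_t=\frac1\gamma\Big(\int_0^t(b_0-\overline b)\,ds-p_t+p_0\Big).
\]
The integral is bounded. This identifies $\cV=\overline b/\gamma$ and $\sD=(\beta\gamma)^{-1}\Id$, and~\eqref{eq:pstar} gives the upper bound in~(ii).

For the lower bound, divide $[0,t]$ into intervals of a fixed length $s_0$. With probability tending to one, some increment of $G_s-s\cV$ over these intervals has norm at least $c\sqrt{s_0\log t}$. By~\eqref{eq:pstar} and $\dot Q=M^{-1}p$, with probability tending to one all increments of $Q_s-s\cV$ have norm at most $Cs_0\sqrt{\log t}$. The constants $c,C$ do not depend on $s_0$. For every coupling, on the intersection of these two events,
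\[
2\mathcal E_t\geq\big(c\sqrt{s_0}-Cs_0\big)\sqrt{\log t}.
\]
Choosing $s_0$ small completes the proof of~(ii).

\end{document}
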